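\documentclass{amsart}
\usepackage{times,amssymb}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\SL{\mathrm{SL}}
\def\tm{{\tilde m}}
\def\tn{{\tilde n}}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\Kl{\mathrm{Kl}}
\def\Li{\mathrm{Li}}
\def\sgn{\operatorname{sgn}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\ol{\overline}
\def\gen#1{\langle#1\rangle}
\def\Mat#1#2#3#4{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\def\SMat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title{Doubly twisted Hecke $L$-values at all critical integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ and $\psi$ be Dirichlet characters, and let $f$ run through an
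orthogonal basis of the cusp forms of any weight $k\ge2$, level and nebentypus.
We evaluate the trace of $L(T_\ell f,\chi,s)\ol{L(f,\psi,s')}/\gen{f,f}$ at all
integers $0<s,s'<k$, with no condition of parity, primitivity or coprimality.
For one parity the answer is a finite sum. It extends a formula of Fukuhara and
Yang, and corrects it in a boundary case. For the other parity the answer
contains a convergent series of logarithms, and we show that this series cannot
be dispensed with.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

Let $S_k(N,\omega)$ be the space of cusp forms of weight $k$ and character
$\omega$ on $\Gamma_0(N)$. To a form $f=\sum a_f(j)e^{2\pi ijz}$ in this space and
a Dirichlet character $\chi$ one attaches the entire function
$L(f,\chi,s)=\sum a_f(j)\chi(j)j^{-s}$. When $f$ is a newform, theorems of Manin
\cite{Manin} and Shimura \cite{Sh76,Sh77} say that its values at the critical
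integers $s=1,\dots,k-1$ are algebraic multiples of $\pi^s$ times one of two
periods. The product of the two periods is essentially the Petersson norm
$\gen{f,f}$. This suggests looking for exact formulas for the traces
$$
 \sum_f\frac{L(f,\chi,m+1)\ol{L(f,\psi,n+1)}}{\gen{f,f}},\qquad 0\le m,n\le k-2,
$$
where $f$ runs through an orthogonal basis. The nature of such a trace depends on
the sign
$$
 \nu=(-1)^{k+m+n}\chi(-1)\psi(-1).
$$

For $\nu=-1$, Kohnen and Zagier \cite{KZ} expressed the untwisted traces of level
one by Bernoulli numbers. Fukuhara and Yang \cite{FY} allowed any level and one
primitive twist, assuming that $\omega$ and $\psi$ are trivial and that
$0<n<k-2$. Zagier's generating function for the traces of level one \cite{Zagier}
has since been extended to square-free levels by Choie, Park and Zagier
\cite{CPZ}, and in a twisted form by Blakestad and Choie \cite{BC}. Kernels for
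twisted periods of level one are studied in \cite{NX}. For Rankin--Selberg
convolutions with theta series, Michel and Ramakrishnan \cite{MR} found finite
formulas that become \emph{stable}, that is, reduce to their main terms, once $N$
is large. Nelson \cite{Nelson} obtained such formulas for convolutions with cusp
forms of square-free level when $k\ge4$. He left aside convolutions with
Eisenstein series, which are products of two twisted $L$-functions.

For $\nu=1$, the untwisted traces in even weight with $0<m,n<k-2$ are governed by
infinite convolution sums of divisor functions. Formulas of this type go back to
Kuznetsov, Bykovskii, and Iwaniec and Sarnak; see \cite{BF}. A closed form in
level one is due to Fedosova, Klinger-Logan and Radchenko \cite{FKR}. These sums
cease to converge absolutely when $m$ or $n$ is $0$ or $k-2$, as is always the
case in weight $2$. Bykovskii and Frolenkov \cite{BF} reached weight $2$, without
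twists, by analytic continuation in the weight.

Here we prove one formula that covers every weight $k\ge2$, every level and
nebentypus, every pair of twists, every Hecke operator, every pair of critical
integers and both signs. As in \cite{KZ,FY}, and in the relative trace formula of
\cite{RR}, we integrate a kernel function term by term. The main work is to find
what is lost in doing so when the convergence is not absolute. For this we use
the classical approach to the additive divisor problem, by Poisson summation and
Weil's bound.

\begin{Notation}
We write $k=w+2$ with $w\ge0$, and $e(x)=e^{2\pi ix}$. The characters $\omega$,
$\chi$, $\psi$ have moduli $N,D,D'\ge1$, and $\omega(-1)=(-1)^k$. The integers $m$
and $n$ lie in $[0,w]$, and as in \cite{FY} we put $\tm=w-m$ and $\tn=w-n$. The
Petersson product is $\int_{\Gamma_0(N)\backslash\mathbb H}f\ol g\,y^{w}dx\,dy$.
For $\ell\ge1$ let $T_\ell$ be the Hecke operator on $S_k(N,\omega)$. Put
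$\Lambda(f,\chi,s)=(D/2\pi)^s\Gamma(s)L(f,\chi,s)$, and likewise for $\psi$ with
$D'$. The trace to be computed is
$$
 \T=\sum_f\frac{\Lambda(T_\ell f,\chi,m+1)\ol{\Lambda(f,\psi,n+1)}}{\gen{f,f}}.
$$
Let $\Delta=\ell DD'$ and $H=N\Delta$. The set of integer matrices
$M=\SMat abcd$ of determinant $\Delta$ is denoted by $\M$, and $\M^*$ consists of
those with $abcd\ne0$, taken modulo $\pm1$. Finally, $\ol B_j(x)=B_j(\{x\})$ is
the periodic Bernoulli function, except that $\ol B_1=0$ on $\Z$.
\end{Notation}

All the arithmetic data enter through one function on $\M$.

\begin{Definition}
A function $\Psi$ on $\M$ is \emph{admissible} if $\Psi(M)$ depends only on $M$
modulo $H$ and $\Psi(-M)=(-1)^k\Psi(M)$. We extend it by zero to non-integral
matrices. Let $\hat\chi(h)=\sum_{j\bmod D}\chi(j)e(-jh/D)$, and define $\hat\psi$
in the same way. Let $\Omega(\gamma)=\omega(\gamma_{11})$ if $\gamma$ is integral
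and $N|\gamma_{21}$, and $\Omega(\gamma)=0$ otherwise. Then
$$
 \Phi(M)=\sum_{h\bmod D}\ \sum_{h'\bmod D'}\hat\chi(h)\ol{\hat\psi(h')}\,
 \Omega\left(\frac1{DD'}\Mat1{h'}0{D'}M\Mat D{-h}01\right)
$$
is admissible. For admissible $\Psi$ put $\Psi^\iota\SMat abcd=\Psi\SMat dbca$.
With $S=\SMat0{-1}10$, define triples $(\Psi_j,m_j,n_j)$ by
\begin{align*}
 \Psi_1(M)&=\Psi(M),&(m_1,n_1)&=(m,n),\\
 \Psi_2(MS)&=(-1)^{m+1}\Psi(M),&(m_2,n_2)&=(\tm,n),\\
 \Psi_3(SM)&=(-1)^{n+1}\Psi(M),&(m_3,n_3)&=(m,\tn),\\
 \Psi_4(SMS)&=(-1)^{m+n}\Psi(M),&(m_4,n_4)&=(\tm,\tn).
\end{align*}
\end{Definition}

\begin{Definition}\label{def: terms}
We attach five quantities to an admissible function $\Psi$.

(i) For $abcd\ne0$ let $L=dX+aY-bXY-c$. Let $P(M)$ and $Q(M)$ be the coefficients
of $X^mY^n$ in $L^w$ and in
$$
 L^w\log\left|\frac{ad}{bc}\right|-\sum_{j=1}^w\frac{\Delta^jL^{w-j}}j
 \left(\frac{X^j}{a^j}+\frac{Y^j}{d^j}-\frac1{b^j}-\frac{X^jY^j}{c^j}\right),
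$$
respectively. Set
$$
 \mathcal P=\sum_{\substack{M\in\M\\a,d>0>bc}}\sgn(b)\Psi(M)P(M),\qquad
 \mathcal Q=\lim_{J\to\infty}\sum_{\substack{M\in\M^*\\|ad|\le J}}\Psi(M)Q(M).
$$
The first sum is finite, because $ad+|bc|=\Delta$ in it.

(ii) With $r=m+n+1-w$, let
$$
 C(\Psi,m,n)=\frac{w!}{\tm!\,\tn!}\left(\frac{-2\pi i}H\right)^{1-r}
 \sum_{\substack{ad=\Delta\\a>0}}a^\tm d^\tn\sum_{b\bmod H}
 \Psi\Mat ab0d\Li_r(e(b/H)).
$$
Here $\Li_s(e(x))=\sum_{j\ge1}e(jx)j^{-s}$, continued analytically in $s$. The
symbol $\Li_1(1)$ stands for
$\frac12(\sum_{j=1}^m\frac1j+\sum_{j=1}^n\frac1j)+\log\frac H{2\pi\sqrt\Delta}$.
Set $\mathcal C=\sum_{j=1}^4C(\Psi_j,m_j,n_j)$.

(iii) If $(a,c,H)=1$, choose $\gamma\in\SL(2,\Z)$ with first column congruent to
$(a,c)$ modulo $H$ and put
$$
 \Psi^\flat(a,c)=\frac1H\sum_{g|\Delta}\Big(\frac\Delta g\Big)^{w+1}
 \sum_{b\bmod H}\Psi\left(\gamma\Mat gb0{\Delta/g}\right).
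$$
Another choice of $\gamma$ only shifts $b$. If $(a,c,H)>1$, put
$\Psi^\flat(a,c)=0$. Let
\begin{gather*}
 E(\Psi,n)=\lim_{\lambda\to0^+}\sum_{\substack{(a,c)=1\\a\ne0,\ c>0}}
 \frac{\Psi^\flat(a,c)}{a^{\tn+1}c^{n+1}|ac|^\lambda},\\
 \mathcal E=\delta_{m,w}E(\Psi_1,n)+\delta_{m,0}E(\Psi_2,n)
 +\delta_{n,w}E(\Psi_1^\iota,m)+\delta_{n,0}E(\Psi_3^\iota,m).
\end{gather*}

(iv) For integers $u,v$ and $c\ge1$ let
$$
 \Kl(u,v;c)=\frac1{H^2}\sum_{a,d\bmod cH}\Psi\Mat a{(ad-\Delta)/c}cd
 e\Big(\frac{ud+va}{cH}\Big).
$$
Let $Z(\Psi)$ be the constant term of the Laurent expansion of
$\Delta^{w+1}\sum_c\Kl(0,0;c)c^{-s}$ at $s=k$. Let $\mathcal Z$ be the sum of
$Z(\Psi_j)$ over those $j$ for which $m_j=n_j=w$.
\end{Definition}

Lemmas \ref{lemma: Kl} and \ref{lemma: E} show that $Z$ and $E$ are well defined.
Both $\mathcal E$ and $\mathcal Z$ are absent when $0<m,n<w$. Our main result is
the following.

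\begin{Theorem}\label{thm: 1}
Let $k\ge2$, $N$, $\omega$, $\chi$, $\psi$, $\ell$ and $0\le m,n\le w$ be
arbitrary, and take $\Psi=\Phi$ in Definition \ref{def: terms}. Then the limit
$\mathcal Q$ exists, and
$$
 \T=\frac{2^wi^{w-m-n}}{\pi\binom wm\binom wn}
 \left(\mathcal Q+\pi i\mathcal P+\mathcal C
 +\frac{\pi i\mathcal E-\pi^2\mathcal Z}{w+1}\right).
$$
\end{Theorem}

The sign $\nu$ decides which terms survive.

\begin{Theorem}\label{thm: 2}
If $\nu=1$, then $\mathcal P=\mathcal E=0$. If $\nu=-1$, then
$$
 \T=\frac{2^wi^{w+1-m-n}}{\binom wm\binom wn}
 \bigg(\mathcal P+\sum_{j=1}^4B(\Phi_j,m_j,n_j)+\frac{\mathcal E}{w+1}\bigg),
$$
where $B(\Psi,m,n)=0$ if $r=m+n+1-w<0$, and otherwise
$$
 B(\Psi,m,n)=\frac{w!\,H^{r-1}}{\tm!\,\tn!\,r!}\sum_{\substack{ad=\Delta\\a>0}}
 a^\tm d^\tn\sum_{b\bmod H}\Psi\Mat a{-b}0d\ol B_r(b/H).
$$
Each term, including $\mathcal E$ by \eqref{eq: E finite} below, is a finite sum
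of elements of a cyclotomic field.
\end{Theorem}

For coprime conductors the character sums can be carried out. If $M\in\M$ and
$(a,c,D)=1$, there is a unique $h$ modulo $D$ with $(b,d)\equiv h(a,c)$, and we
put $\chi[M]=\chi(h)$. If $(c,d,D')=1$, there is a unique $h'$ modulo $D'$ with
$(a,b)\equiv-h'(c,d)$, and we put $\psi\{M\}=\psi(h')$. In the remaining cases
these symbols are $0$. For a character $\theta$ modulo $F$ let $\tau(\theta)$ be
its Gauss sum and $B_{j,\theta}=F^{j-1}\sum_{h\bmod F}\theta(h)\ol B_j(h/F)$. Put
$$
 \mathcal B(\alpha,\beta;p,q)=\frac{w!\,B_{w+1-p-q,\,\ol{\alpha\beta}}}
 {p!\,q!\,(w+1-p-q)!}\sum_{\substack{ad=\Delta\\a>0}}
 \omega(a)\alpha(a)\beta(d)a^pd^q,
$$
which is understood to be $0$ if $p+q>w+1$.

\begin{Theorem}\label{thm: 3}
Let $\chi$ and $\psi$ be primitive, $(D,D')=(N,\Delta)=1$ and $\nu=-1$. Assume
$0<m<w$ if $D=1$, and $0<n<w$ if $D'=1$. With
$G=\chi(-1)\ol\omega(D')\tau(\chi)\tau(\ol\psi)$, we have
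\begin{align*}
 \T=\frac{2^wi^{w+1-m-n}G}{\binom wm\binom wn}\bigg(
 &\chi(-1)\Big(\mathcal B(\chi,\ol\psi;\tm,\tn)
 -\chi\ol\psi(N)N^{w-m-n}\mathcal B(\psi,\ol\chi;n,m)\Big)\\
 &+\delta_{N,1}(-1)^m\Big(\mathcal B(\chi,\psi;\tm,n)
 -\mathcal B(\ol\chi,\ol\psi;m,\tn)\Big)\\
 &+2\sum_{\substack{M\in\M,\ N|c\\a,b,d>0>c}}
 \omega(a)\ol{\chi[M]}\psi\{M\}P(M)\bigg).
\end{align*}
In particular, only the first line remains when $N>\ell DD'$.
\end{Theorem}

Such stability is special to the sign $\nu=-1$.

\begin{Theorem}\label{thm: 4}
Fix $k$, $\ell$, primitive characters $\chi,\psi$ with $(D,D')=1$, and $0<m,n<w$
with $\nu=1$. Then there are infinitely many primes $N$ such that
$\mathcal Q\ne0$ for some character $\omega$ modulo $N$.
\end{Theorem}

\begin{Remark}
Example 4 gives a transcendental value of $\T$ with $k=2$ and $\nu=1$. Hence no
formula with algebraic terms can hold for both signs. We do not prove
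transcendence in any higher weight, and we do not treat non-critical values.
\end{Remark}

\section{Examples}

In the four examples $\ell=1$, and $\chi_d$ is the Kronecker symbol
$\left(\frac d\cdot\right)$.

\subsection{Example 1}
We first compare with \cite{FY}. Let $\chi=\chi_{-3}$ and $D'=1$, so that
$G=-i\sqrt3$. Take $N=1$, $k=12$ and $m=n=1$. The three lines in the bracket of
Theorem \ref{thm: 3} are $-16180$, $-65600$ and $35700$. Thus
$\T=-2^{18}3^2\sqrt3/5$, the value found in \cite[Example 1]{FY}.

Next take $N=9$, trivial $\omega$, $k=6$, $m=0$ and $n=2$. By \eqref{eq: Phi}
below, $\Phi(M)=G\chi(ab)$ if $9|c$, and $\Phi(M)=0$ otherwise. The only nonzero
term in Theorem \ref{thm: 2} is $E(\Phi_2,2)$. The function $\Phi_2^\flat(a,c)$ is
supported on $3|c$, where it equals $-81G\chi(ac/3)$. Therefore
$$
 E(\Phi_2,2)=-\frac{6G\,L(3,\chi)^2}{(1-3^{-6})\zeta(6)}=-\frac{60}{13}G,
 \qquad \T=\frac{32\sqrt3}{13}=4.2635\ldots.
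$$
As a check, let $g=\eta(z)^6\eta(3z)^6$. The forms $g-9g(3z)$, $g(3z)$ and
$g\otimes\chi$ are an orthogonal basis, and a numerical evaluation with them gives
$\T\approx4.263$.

Theorem 2 of \cite{FY}, as stated in the arXiv version, gives $0$ here. Its
treatment of $m=0$ uses a solution of $Du-Nhv=1$, and so requires $(N,D)=1$.
Without this condition the term $\mathcal E$ has to be added.

\subsection{Example 2}
Let $k=2$, $N=11$, $\omega$ trivial, $\chi=\chi_{-3}$ and $\psi=\chi_5$. Since
$B_{1,\chi_{-15}}=-2$, the first line in Theorem \ref{thm: 3} is $4$. The last line
comes from the three matrices with $b=1$, $c=-11$, $ad=4$, and equals $6$. For the
newform $f$ of level $11$ we get
$$
 \frac{15\,L(f,\chi_{-3},1)L(f,\chi_5,1)}{4\pi^2\gen{f,f}}=10\sqrt{15}.
$$
This agrees with the approximations $1.6845$ and $2.8380$ for the two $L$-values
and $1.8515$ for $4\pi^2\gen{f,f}$.

\subsection{Example 3}
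Let $k=3$, $D=D'=1$ and $m=n=1$, and let $\omega$ be any odd character modulo $N$.
The nonzero Bernoulli terms in Theorem \ref{thm: 2} are $1/12$ and $-1/N$.
Moreover $E(\Phi,1)=2\zeta(2)L(1,\omega)/(N^2L(3,\omega))$, and $E(\Phi^\iota,1)$
is its conjugate. Hence
$$
 \sum_f\frac{|L(f,2)|^2}{(2\pi)^4\gen{f,f}}
 =\frac16-\frac2N+\frac{2\pi^2}{3N^2}\Re\frac{L(1,\omega)}{L(3,\omega)}.
$$
The right-hand side vanishes for $N=3,4,5$, where there are no cusp forms.

\subsection{Example 4}
Let $k=2$ and $D=D'=1$, and let $N$ be prime and $\omega$ trivial. Then $\nu=1$ and
$\mathcal C=\log N-2\log2\pi$. The four Dirichlet series that define $\mathcal Z$
add up to
$$
 \frac{\zeta(s-1)}{\zeta(s)}\cdot\frac{(N+1)(1-N^{s-2})}{N^s-1},
$$
so that $-\pi^2\mathcal Z=6\log N/(N-1)$. Theorem \ref{thm: 1} becomes
\begin{align*}
 \sum_f\frac{|L(f,1)|^2}{4\pi\gen{f,f}}={}&\frac{N+5}{N-1}\log N-2\log2\pi\\
 &+2\sum_{j\ne0}\sigma_0(|j|)\sigma_0(|Nj+1|)\log\Big(1+\frac1{Nj}\Big),
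\end{align*}
where $\sigma_0$ is the divisor function and the series is summed symmetrically.

For $N=11$, write the period lattice of $X_0(11)$ as
$\varpi(\Z+\Z(\frac12+iy))$ with $\varpi,y>0$. Then $L(f,1)=\varpi/5$ and
$4\pi^2\gen{f,f}=\varpi^2y$ (see \cite{Cremona}), whence $\T=1/(25y)$. By
Schneider's theorem \cite{Schneider}, the period ratio of an elliptic curve over
$\mathbb Q$ without complex multiplication is transcendental. So $\T$ is
transcendental.

\subsection{Newforms of arbitrary level}
The procedure of \cite{FY} for ratios of $L$-values needs a basis consisting of
period kernels, and is limited to $N\le5$. The Hecke operator in our formula
removes this limit. Let $f\in S_k(N,\omega)$ be a newform. By multiplicity one,
the projection onto $f$ is a finite combination $\sum c_\ell T_\ell$. The same
combination of the traces $\T$ is then the single term belonging to $f$. For either
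parity there is a character $\psi$ with $L(f,\psi,k-1)\ne0$
(\cite[Proposition 2]{Sh76}, \cite[Theorem 2]{Sh77}). Taking $n=w$, we see that
Theorem \ref{thm: 2} expresses $\Lambda(f,\chi,m+1)/\Lambda(f,\chi',m'+1)$ as a
quotient of two finite sums, whenever $(-1)^m\chi(-1)=(-1)^{m'}\chi'(-1)$ and the
denominator is nonzero.

\section{Proof of Theorems}

\subsection{Preliminary}
Until Section \ref{subsec: 4}, implied constants may depend on $k$, $H$, the
admissible function $\Psi$ and an arbitrarily small $\epsilon>0$. Fix a smooth even
function $\Upsilon\ge0$, supported in $\frac12\le|x|\le2$, such that
$\Upsilon(1/x)=\Upsilon(x)$ and $\sum_{U\in2^\Z}\Upsilon(x/U)=1$ for $x\ne0$. Let
$\Upsilon_0(x)=1-\sum_{U>1}\Upsilon(x/U)$.

For $z$ and $\zeta$ in the upper half-plane put
$$
 M[z,\zeta]=cz\zeta+az+d\zeta+b=(cz+d)(Mz+\zeta),
$$
which is never zero. With $R$ a large power of $2$, define
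\begin{align*}
 O_R(M)&=\int_{i/R}^{iR}\int_{i/R}^{iR}\frac{z^m\zeta^n\,dz\,d\zeta}{M[z,\zeta]^k},\\
 I_R(\Psi)&=\lim_{X\to\infty}\sum_{M\in\M/\pm1}\Psi(M)O_R(M)\Upsilon_0(c/X).
\end{align*}
The substitutions $z\mapsto-1/z$ and $\zeta\mapsto-1/\zeta$ show that
$\Psi(M)O_R(M)$ is unchanged if we replace $(\Psi,m,n)$ by $(\Psi_j,m_j,n_j)$ and
$M$ by $MS$, $SM$, $SMS$ for $j=2,3,4$, respectively.

\begin{Lemma}\label{lemma: kernel}
We have
$$
 \T=\frac{(w+1)2^wi^{w-m-n}\Delta^{w+1}}\pi\lim_{R\to\infty}I_R(\Phi).
$$
If $k=2$, the constant function $\mathbf 1$ on $\M$ satisfies $I_R(\mathbf 1)=0$.
\end{Lemma}

\begin{proof}
We start from the identity
\begin{equation}\label{eq: kernel}
 \sum_f\frac{T_\ell f(z)\ol{f(-\ol\zeta)}}{\gen{f,f}}
 =\frac{(k-1)(2i)^k\ell^{k-1}}{4\pi}
 \sum_{\substack{\gamma\bmod\pm1\\\det\gamma=\ell}}
 \frac{\Omega(\gamma)}{\gamma[z,\zeta]^k},
\end{equation}
in which the terms are grouped according to $|\gamma_{21}|$. Each group converges
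absolutely, and the sum of the groups converges locally uniformly. For $\ell=1$
this is the reproducing kernel of $S_k(N,\omega)$. Its Fourier expansion, taken
group by group, is Petersson's formula. That formula holds for all $k\ge2$, the
convergence for $k=2$ being due to Weil's bound; see \cite[Chapter 14]{IK} and
\cite[Section 5.7]{Rankin}. Applying $T_\ell$ gives the general case.

Now
$$
 \Lambda(f,\chi,m+1)=\frac{i^{-m-1}}D\sum_{h\bmod D}\hat\chi(h)
 \int_0^{i\infty}f\Big(\frac{z+h}D\Big)z^m\,dz,
$$
and the integrals converge absolutely. Moreover
$$
 \gamma\Big[\frac{z+h}D,\frac{\zeta-h'}{D'}\Big]=\frac{M[z,\zeta]}{DD'},\qquad
 M=\Mat{D'}{-h'}01\gamma\Mat1h0D.
$$
Integrating \eqref{eq: kernel} and summing over $h$ and $h'$, we obtain the first
assertion. The second follows from \eqref{eq: kernel} in level one with
$\ell=\Delta$, since $S_2(\SL(2,\Z))=0$.
\end{proof}

\begin{Lemma}\label{lemma: Kl}
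We have $\Kl(0,0;c)\ll c$, and there is a number $\kappa(\Psi)$ such that
$$
 \sum_{c\le C}\Kl(0,0;c)=\kappa(\Psi)C^2+O(C^{5/3}).
$$
For $(u,v)\ne(0,0)$ we have
$\sum_{c\le C}|\Kl(u,v;c)|\ll(|u|+|v|)^{1/2}C^{5/3}$.
\end{Lemma}

\begin{proof}
Write $c=c_0c_1$ with $c_0|H^\infty$ and $(c_1,H)=1$. The class of
$(ad-\Delta)/c$ modulo $H$ is determined by $c_0$, by $c_1$ modulo $H$ and by $a,d$
modulo $c_0H$. Hence the Chinese remainder theorem gives $\Kl(u,v;c)=K_0K_1$, where
$K_0$ is a sum over $a,d$ modulo $c_0H$ and $K_1$ is a classical Kloosterman sum
modulo $c_1$. The congruence $ad\equiv\Delta\pmod{c_0}$ has at most $\Delta c_0$
solutions, so $K_0\ll c_0$.

If $(u,v)\ne(0,0)$, Weil's bound \cite[Corollary 11.12]{IK} gives
$|K_1|\le\sigma_0(c_1)(u,v)^{1/2}c_1^{1/2}$. The last assertion follows, because
$\sum_{c_0}c_0(C/c_0)^{5/3}\ll C^{5/3}$.

If $u=v=0$, then $K_1=\varphi(c_1)$, and $K_0$ depends only on $c_0$ and on $c_1$
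modulo $H$. The sum of $\varphi(c_1)$ over $c_1\le X$ in a residue class is a
constant times $X^2$, plus $O(X^{5/3})$. It remains to sum over the classes and
over $c_0$.
\end{proof}

Thus the series defining $Z(\Psi)$ continues to $\Re s>5/3$, with at most a simple
pole at $s=2$. The pole is absent if $\kappa(\Psi)=0$.

\begin{Lemma}\label{lemma: E}
Let $z_j(a)=-\frac1{j!H}\sum_{u\bmod H}e(-ua/H)\ol B_j(u/H)$. The limit
$E(\Psi,n)$ exists, and
\begin{equation}\label{eq: E finite}
 E(\Psi,n)=\frac1{\varphi(H)}\sum_\theta
 \frac{\sum_{q,a,c\bmod H}\ol\theta(q)\Psi^\flat(qa,qc)z_{\tn+1}(a)z_{n+1}(c)}
 {\sum_{a\bmod H}\theta(a)z_k(a)},
\end{equation}
where $\theta$ runs over the characters modulo $H$ with $\theta(-1)=(-1)^k$.
\end{Lemma}

\begin{proof}
Since $\Psi^\flat(-a,-c)=(-1)^k\Psi^\flat(a,c)$, M\"obius inversion turns the series
into
$$
 \frac12\sum_{\substack{q\ge1\\(q,H)=1}}\frac{\mu(q)}{q^{k+2\lambda}}
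 \sum_{ac\ne0}\frac{\Psi^\flat(qa,qc)}{a^{\tn+1}c^{n+1}|ac|^\lambda}.
$$
Split $q$, $a$ and $c$ into classes modulo $H$. By the Fourier expansion of
$\ol B_j$, the sum of $x^{-j}|x|^{-\lambda}$ over nonzero $x\equiv a$ tends to
$(2\pi i)^jz_j(a)$. The sum over the class of $q$ tends to
$\varphi(H)^{-1}\sum_{\theta\bmod H}\ol\theta(q)/L(k,\theta)$. Only the characters
with $\theta(-1)=(-1)^k$ survive the summation over the classes, and for them
$(2\pi i)^k\sum_a\theta(a)z_k(a)=2L(k,\theta)\ne0$.
\end{proof}

We compute $\lim I_R(\Psi)$ by separating the cases $abcd=0$ and $abcd\ne0$. We
abbreviate
$$
 \beta_m=\frac{m!\,\tm!}{(w+1)!},\qquad
 A=\frac{(w+1)\beta_m\beta_n}{\Delta^{w+1}}
 =\frac1{(w+1)\binom wm\binom wn\Delta^{w+1}}.
$$

\subsection{Case $abcd=0$}
These matrices form finitely many arithmetic progressions, so their sum converges
absolutely. The families $c=0$, $d=0$, $a=0$, $b=0$ become the family $c=0$ for
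$\Psi_1,\Psi_2,\Psi_3,\Psi_4$, respectively. A diagonal matrix belongs to the first
and fourth families, and an antidiagonal one to the second and third. In either
case the two sets of variables differ by $(z,\zeta)\mapsto(-1/z,-1/\zeta)$, which
interchanges the regions $|z\zeta|<1$ and $|z\zeta|>1$. Every matrix is therefore
counted once if, in each family, the diagonal terms are kept only where
$|z\zeta|>1$.

Consider the first family. Let
$$
 \Theta=\sum_{\substack{ad=\Delta\\a>0}}\sum_{b\in\Z}
 \frac{\Psi\SMat ab0d}{(az+d\zeta+b)^k},
$$
and let $\Theta'$ be the sum of the terms with $b=0$, multiplied by the
characteristic function of $|z\zeta|<1$. On the imaginary axes, $\Theta-\Theta'$ is
bounded near the origin, and $\Theta$ decays exponentially in $|z|+|\zeta|$. In the
region $|z|>1$, the integral of $|\Theta'z^m\zeta^n||z\zeta|^{\Re\lambda}$ over
$\zeta$ is $O(|z|^{m-n-k-1})$, and similarly in the region $|\zeta|>1$. Hence
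$$
 \int_0^{i\infty}\!\!\int_0^{i\infty}(\Theta-\Theta')z^m\zeta^n|z\zeta|^\lambda
 \,dz\,d\zeta
$$
converges absolutely and is holomorphic for $\Re\lambda>-1$. We need its value at
$\lambda=0$. For large $\lambda$ we integrate $\Theta$ and $\Theta'$ separately, and
we then take constant terms at $\lambda=0$.

By homogeneity, a term of $\Theta'$ gives $K/(r-1+2\lambda)$, with $K$ independent
of $\lambda$. The same matrix in the opposite family gives $K/(1-r+2\lambda)$,
because in the present variables it is integrated over $|z\zeta|>1$ against
$|z\zeta|^{-\lambda}$. The two constant terms add up to zero, also when $r=1$. So the
terms $\Theta'$ of the four families contribute nothing.

For $\Theta$ we use the Lipschitz formula
$$
 \sum_{b'\equiv b\bmod H}\frac1{(x+b')^k}=\frac{(-2\pi i/H)^k}{(k-1)!}
 \sum_{j\ge1}j^{k-1}e\Big(\frac{j(x+b)}H\Big).
$$
It shows that the class of $b$ contributes $\Psi\SMat ab0d$ times
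$$
 \frac{\Gamma(m+1+\lambda)\Gamma(n+1+\lambda)}{(w+1)!\,a^{m+1}d^{n+1}}
 \Big(\frac{-2\pi i}H\Big)^{1-r}\Big(\frac{H^2}{4\pi^2\Delta}\Big)^\lambda
 \Li_{r+2\lambda}(e(b/H)).
$$
There is a pole at $\lambda=0$ only if $r=1$ and $H|b$. The constant term is then
given by our convention for $\Li_1(1)$. We have proved the following.

\begin{Lemma}\label{lemma: degenerate}
As $R\to\infty$, the contribution of the matrices with $abcd=0$ to $I_R(\Psi)$ tends
to $A\,\mathcal C$.
\end{Lemma}

\subsection{Case $abcd\ne0$}
Throughout this section we assume that $\kappa(\Psi)=0$ if $k=2$.

\subsubsection{A single matrix}
On the positive imaginary axes we have $|M[z,\zeta]|\gg(1+|z|)(1+|\zeta|)$, locally
uniformly among real matrices with positive determinant and nonzero entries. So
$O_\infty(M)$ converges absolutely and may be differentiated with respect to $M$.
Integrating first in $\zeta$, we find
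$$
 \int_0^{i\infty}\!\!\int_0^{i\infty}\frac{dz\,d\zeta}{M[z,\zeta]^2}
 =\frac{[\log Mz]_0^{i\infty}}{\det M}
 =\frac{\log|ad/bc|+\frac{\pi i}2(\sgn(bd)-\sgn(ac))}{\det M}.
$$
Replace $M$ by $M+x\SMat X1{XY}Y$. This adds $x(1+Xz)(1+Y\zeta)$ to $M[z,\zeta]$
and $xL$ to the determinant. Comparing the coefficients of $x^wX^mY^n$, we get
\begin{equation}\label{eq: single}
 O_\infty(M)=A\Big(Q(M)+\frac{\pi i}2\big(\sgn(bd)-\sgn(ac)\big)P(M)\Big).
\end{equation}

We represent the elements of $\M^*$ with $c>0$, and introduce
$$
 \xi=d/c,\qquad\eta=a/c,\qquad t=|ad|,\qquad
 \rho(M)=c^{-k}\xi^{-\tm-1}\eta^{-\tn-1}.
$$
The logarithm of $t|\rho(M)|$ is an affine function of $(m,n)$. At the corners of
$[0,w]^2$, the values of $t|\rho(M)|$ are $|a|^{-w}$, $|c|^{-w}$, $|d|^{-w}$ and
$|c/ad|^w$. Hence $\rho(M)\ll1/t$. There are $O(t^\epsilon)$ matrices with a given
$t$.

We have $M[z,\zeta]=c(z+\xi)(\zeta+\eta)-\Delta/c$, and on the imaginary axes the
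first term has absolute value at least $t/c$. It follows that, uniformly for
$R\le\infty$,
\begin{equation}\label{eq: leading}
 O_R(M)=\rho(M)\big(W_m(\xi)W_n(\eta)+O(1/t)\big),
\end{equation}
where
$$
 W_m(\xi)=g_m(\xi/R)-g_m(\xi R),\qquad
 g_m(x)=\int_0^{i/x}\frac{u^m\,du}{(1+u)^k},
$$
and $W_m=\beta_m$ if $R=\infty$. The errors in \eqref{eq: leading} are $O(t^{-2})$.
They are therefore absolutely summable, and in their sum we may let $R\to\infty$
term by term. It remains to deal with the leading terms.

\subsubsection{Sums over boxes}
Write $x^*=\max(|x|,1/|x|)$. For a smooth function $F(\xi,\eta,t)$ on
$\xi\eta\ne0$, $t>0$, let $\|F\|$ be the largest supremum norm of its derivatives of
order at most $5$ with respect to $\log|\xi|$, $\log|\eta|$ and $\log t$. Put
$$
 \Sigma_1(F)=\sum_{M\in\M^*}\Psi(M)\rho(M)F(\xi,\eta,t),
$$
and define $\Sigma_j(F)$ in the same way from $(\Psi_j,m_j,n_j)$.

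Passing from $M$ to $MS$ changes $\xi$ to $-1/\xi$ and multiplies $\eta$ and $t$ by
$1+O(1/t)$. The product $\Psi\rho$, formed at $MS$ with $(\Psi_2,\tm,n)$, is
$(ad/bc)^{\tn+1}\Psi(M)\rho(M)$. So, for $F$ supported in $J/2\le t\le2J$,
\begin{equation}\label{eq: symmetry}
 \Sigma_1\big(F(-1/\xi,\eta,t)\big)=\Sigma_2(F)+O(\|F\|J^{-1/2}).
\end{equation}
The same holds for $\eta\mapsto-1/\eta$ with $\Sigma_3$, and for both inversions
with $\Sigma_4$.

For $U,V,J\in2^\Z$, the \emph{box} $(U,V,J)$ is the set on which $|\xi|/U$,
$|\eta|/V$ and $t/J$ lie in $[\frac12,2]$. Its \emph{size} is
$C=(J/(U^*V^*))^{1/2}$. The four numbers $(t|\xi|^{\pm1}|\eta|^{\pm1})^{1/2}$ are
$|a|$, $|c|$, $|d|$ and $|ad/c|$. Hence a box contains no matrix unless $C\gg1$, and
we consider only boxes satisfying this condition.

\begin{Lemma}\label{lemma: box}
If $F$ is supported in a box, then $\Sigma_j(F)\ll\|F\|C^{-1/3}$. The bound gains a
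factor $(U^*)^{-1/3}$ if $F$ is even in $\xi$, a factor $(V^*)^{-1/3}$ if $F$ is even
in $\eta$, and both factors if $F$ is even in each.
\end{Lemma}

\begin{proof}
First let $j=1$ and $U,V\ge1$, so that $c\asymp C$. Put
$$
 F_c(\xi,\eta)=\xi^{-\tm-1}\eta^{-\tn-1}F(\xi,\eta,c^2|\xi\eta|).
$$
Poisson summation in $a$ and $d$ gives
\begin{equation}\label{eq: Poisson}
 \Sigma_1(F)=\sum_cc^{-k}\sum_{u,v\in\Z}\Kl(u,v;c)\widehat{F_c}(u/H,v/H).
\end{equation}
By integration by parts, $\widehat{F_c}(u/H,v/H)$ and its derivative with respect to
$\log c$ are
$$
 \ll\|F\|U^{-\tm}V^{-\tn}(1+U|u|)^{-2}(1+V|v|)^{-2}.
$$
By Lemma \ref{lemma: Kl}, the nonzero frequencies contribute
$O(\|F\|C^{5/3-k})$. The zero frequency contributes $O(\|F\|C^{2-k})$, which suffices
for $k\ge3$. For $k=2$ it contributes $O(\|F\|C^{-1/3})$ by partial summation, since
$\kappa(\Psi)=0$.

Suppose that $F$ is even in $\xi$. If $\tm\ge1$, all these bounds have an extra
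factor $U^{-1}$. If $\tm=0$, then $F_c$ is odd in $\xi$, so the terms with $u=0$
vanish and the others have an extra factor $U^{-2}$. The same argument applies
independently to $\eta$.

To use this for every $j$, we need $\kappa(\Psi_j)=0$ when $k=2$. Take
$F=\sgn(\xi\eta)\Upsilon(\xi)\Upsilon(\eta)\Upsilon(t/J)$ and let $J\to\infty$. By
\eqref{eq: Poisson} for $\Psi_j$ and Lemma \ref{lemma: Kl}, the sum $\Sigma_j(F)$
tends to a positive multiple of $\kappa(\Psi_j)$. By \eqref{eq: symmetry}, it equals
$\pm\Sigma_1(F)+o(1)$, which tends to $0$.

Finally, \eqref{eq: symmetry} carries any box to one with $U,V\ge1$ and preserves
evenness. Its error is acceptable, as $J^{-1/2}\ll(CU^*V^*)^{-1/3}$.
\end{proof}

\begin{Lemma}\label{lemma: convergence}
The series $\sum_{\M^*}\Psi(M)\rho(M)$ converges when ordered by $t$.
\end{Lemma}

\begin{proof}
Let $J\le J'\le2J$ and $\delta=1/36$. Choose a smooth function $0\le F(t)\le1$ with
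$\|F\|\ll J^{5\delta}$ that agrees with the characteristic function of $(J,J']$
except within $J^{1-\delta}$ of the endpoints. Replacing the latter by $F$ costs
$O(J^{\epsilon-\delta})$. Decompose $F$ into boxes by means of $\Upsilon$. Lemma
\ref{lemma: box} gives
$$
 \Sigma_1(F)\ll J^{5\delta-1/6}\sum_{U,V}(U^*V^*)^{-1/6}\ll J^{-\delta}.
$$
So the sum over $J<t\le J'$ is $O(J^{-1/40})$, and the lemma follows.
\end{proof}

\subsubsection{Passage to the limit}
We collect the properties of $g_m$ that we need. It satisfies
$g_m(-x)=\ol{g_m(x)}$, and it tends to $\beta_m$ at $0$ and to $0$ at infinity. Its
derivatives of positive order with respect to $\log|x|$ are $O(1/x^*)$. Hence the odd
function $g_m^-=i\Im g_m$ is $O(1/x^*)$, together with all such derivatives. The
substitution $u\mapsto1/u$ gives $g_m(x)+g_\tm(-1/x)=\beta_m$. Therefore
\begin{equation}\label{eq: three}
 W_m(\xi)=W_m^+(\xi)+g_m^-(\xi/R)+g_\tm^-\big(-1/(\xi R)\big).
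\end{equation}
Here $W_m^+=\Re W_m$ is even, has norm $O(1)$ uniformly in $R$, and tends pointwise
to $\beta_m$. Finally, $g_w(x)=\beta_w(1-ix)^{-w-1}$, and closing the contour in the
upper half-plane gives
\begin{equation}\label{eq: residue}
 \int_\R g_w^-(x)\frac{dx}x=\pi i\beta_w.
\end{equation}

For a function $F(\xi,\eta)$ write
$$
 \Sigma^\square(F)=\sum_{U,V,J}
 \Sigma_1\big(F\cdot\Upsilon(\xi/U)\Upsilon(\eta/V)\Upsilon(t/J)\big).
$$
For fixed $R$, the leading terms in \eqref{eq: leading} contribute
$\Sigma^\square(W_mW_n)$ to $I_R(\Psi)$. Indeed, with the factor $\Upsilon_0(c/X)$
their sum converges absolutely and may be arranged in boxes. As
$c=(t/|\xi\eta|)^{1/2}$, this factor has norm $O(1)$ uniformly in $X$. By Lemma
\ref{lemma: box}, a box contributes $O_R(C^{-1/3}/(U^*V^*))$. This is summable, so we
may let $X\to\infty$ box by box.

By \eqref{eq: three}, $W_mW_n$ is a sum of nine products, which are of three kinds.

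\smallskip
(a) \emph{Two even factors.} For $W_m^+W_n^+$ a box contributes
$O((CU^*V^*)^{-1/3})$, uniformly in $R$. Dominated convergence and Lemma
\ref{lemma: convergence} give
$$
 \Sigma^\square(W_m^+W_n^+)\longrightarrow\beta_m\beta_n\Sigma^\square(1)
 =\beta_m\beta_n\sum_{\M^*}\Psi(M)\rho(M).
$$

\smallskip
(b) \emph{One odd factor.} Consider $g_m^-(\xi/R)W_n^+(\eta)$. A box contributes
\begin{equation}\label{eq: majorant}
 O\big((CV^*)^{-1/3}/(U/R)^*\big),
\end{equation}
so the boxes with $U<1$ contribute $O(1/R)$ in all. In the others put $U=RU_1$,
$J=RJ_1$ and $\xi=Rx$. Then $C^2=J_1/(U_1V^*)$, and \eqref{eq: majorant} is a
summable function of $(U_1,V,J_1)$ that does not depend on $R$.

Fix $(U_1,V,J_1)$. Since $t=|ac\xi|$, only a fixed finite set of pairs $(a,c)$
occurs. For each pair, the sum over $d$ in a class modulo $cH$ is $R^{-\tm}/H$ times
a Riemann sum in $x$ of mesh $H/R$. So the contribution of the box tends to
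$$
 \delta_{m,w}\beta_n\sum_{\substack{a\ne0\\c>0}}
 \frac{\Psi^\sharp(a,c)}{a^{\tn+1}c^{n+1}}\Upsilon\Big(\frac a{cV}\Big)
 \int_\R g_w^-(x)\Upsilon\Big(\frac x{U_1}\Big)\Upsilon\Big(\frac{acx}{J_1}\Big)
 \frac{dx}x,
$$
where $\Psi^\sharp(a,c)=H^{-1}\sum_{d\bmod cH}\Psi\SMat a{(ad-\Delta)/c}cd$. This
function is bounded, and it vanishes unless $g=(a,c)$ divides $\Delta$. In that case
the matrices with first column $(a,c)$ are $\gamma\SMat gb0{\Delta/g}$ for a fixed
$\gamma\in\SL(2,\Z)$, and $d$ modulo $cH$ corresponds to $b$ modulo $gH$. It follows
that
\begin{equation}\label{eq: flat}
 \sum_{g|\Delta}g^{-k}\Psi^\sharp(ga,gc)=\Delta^{-w-1}\Psi^\flat(a,c)
 \qquad\text{if }(a,c)=1.
\end{equation}

To add up the limits of the boxes, repeat the argument with the extra factor
$|ac|^{-\lambda}=(t/|\xi|)^{-\lambda}$, where $0\le\lambda\le1$. The bound
\eqref{eq: majorant} holds uniformly in $\lambda$, so the sum of the limits is
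continuous at $\lambda=0$. For $\lambda>0$ everything converges absolutely, and the
partitions of unity can be summed first. By \eqref{eq: residue} and
\eqref{eq: flat},
$$
 \Sigma^\square\big(g_m^-(\xi/R)W_n^+(\eta)\big)\longrightarrow
 \delta_{m,w}\frac{\pi iA}{w+1}E(\Psi,n).
$$

\smallskip
(c) \emph{Two odd factors.} For $g_m^-(\xi/R)g_n^-(\eta/R)$ a box contributes
$$
 O\big(C^{-1/3}/((U/R)^*(V/R)^*)\big).
$$
The boxes with $U<1$ or $V<1$ contribute $O(1/R)$. In the others put $U=RU_1$,
$V=RV_1$ and $J=R^2J_1$. Again the majorant becomes summable and independent of $R$.
For fixed $(U_1,V_1,J_1)$ only finitely many $c$ occur, and the sums over $a$ and $d$
are Riemann sums with total weight $R^{-\tm-\tn}\Kl(0,0;c)$. We insert the factor
$c^{-\lambda}$ and argue as in (b). The limit is
$$
 \delta_{m,w}\delta_{n,w}(\pi i\beta_w)^2\lim_{\lambda\to0^+}
 \sum_c\frac{\Kl(0,0;c)}{c^{k+\lambda}}
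 =-\delta_{m,w}\delta_{n,w}\frac{\pi^2A}{w+1}Z(\Psi).
$$

\smallskip
The other six products reduce to (b) and (c). Interchanging $a$ and $d$ interchanges
$(\xi,m)$ with $(\eta,n)$ and replaces $\Psi$ by $\Psi^\iota$. A product that involves
the last term of \eqref{eq: three} is transferred to $\Psi_2$, $\Psi_3$ or $\Psi_4$ by
\eqref{eq: symmetry}. The resulting error in a box is $O(J^{-1/2})$ uniformly in $R$,
and this is summable over the boxes. In each fixed box the error tends to zero,
because $g^-(x/R)\to0$. So the errors disappear in the limit. The four products of
kind (b) thus give the four terms of $\mathcal E$, and the four of kind (c) give
$\mathcal Z$.

\subsubsection{Summary for the case $abcd\ne0$}
The limit in (a) and the limit of the errors in \eqref{eq: leading} add up to
$\sum\Psi(M)O_\infty(M)$, ordered by $t$. By \eqref{eq: single} this is
$A(\mathcal Q+\pi i\mathcal P)$.

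\begin{Lemma}\label{lemma: generic}
Suppose that $k\ge3$ or $\kappa(\Psi)=0$. Then $\mathcal Q$ exists, and as
$R\to\infty$ the contribution of $\M^*$ to $I_R(\Psi)$ tends to
$$
 A\left(\mathcal Q+\pi i\mathcal P
 +\frac{\pi i\mathcal E-\pi^2\mathcal Z}{w+1}\right).
$$
\end{Lemma}

\subsection{Proof of Theorem \ref{thm: 1}}
Let $\mathcal R(\Psi)$ denote the bracket in the theorem, formed with $\Psi$. By Lemma
\ref{lemma: kernel} we have to show that $\lim I_R(\Phi)=A\mathcal R(\Phi)$. For
$k\ge3$ this follows from Lemmas \ref{lemma: degenerate} and \ref{lemma: generic}.

Let $k=2$. For $\Psi=\mathbf 1$ we have $\Kl(0,0;c)\ge\varphi(c)$, so
$\kappa(\mathbf 1)>0$. The two lemmas therefore apply to $\Phi$ minus a suitable
constant. Since $I_R(\mathbf 1)=0$, it remains to see that $\mathcal R(\mathbf 1)$
exists and is zero. The functions $\mathbf 1_j$ are the constants $1,-1,-1,1$, so
$\mathcal C=\mathcal E=\mathcal Z=0$. The substitution $(b,c)\mapsto(-b,-c)$ gives
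$\mathcal P=0$. Finally, $M\mapsto MS$ reverses the sign of $Q(M)=\log|ad/bc|$ and
changes $|ad|$ by at most $\Delta$. So the partial sums of $\mathcal Q$ are
$O(J^{\epsilon-1})$. \qed

\subsection{Proof of Theorem \ref{thm: 2}}
Let $M'=\SMat a{-b}{-c}d$. Changing the signs of $h$ and $h'$ in the definition of
$\Phi$, we get $\Phi(M')=\chi\psi(-1)\Phi(M)$. Since $S'=-S$, it follows that
\begin{equation}\label{eq: parity}
 \Phi_j(M')=\nu(-1)^{w+m_j+n_j}\Phi_j(M),\qquad j=1,\dots,4.
\end{equation}
The substitution $(X,Y)\mapsto(-X,-Y)$ shows that $M\mapsto M'$ multiplies $P$ and $Q$
by $(-1)^{w+m+n}$. Hence $\mathcal Q=\nu\mathcal Q$ and $\mathcal P=-\nu\mathcal P$.
If $m_j=w$, then \eqref{eq: parity} gives
$\Phi_j^\flat(a,-c)=\nu(-1)^{n_j}\Phi_j^\flat(a,c)$, and the same argument applies to
$\Phi_j^\iota$. Hence $\mathcal E=-\nu\mathcal E$. If $m_j=n_j=w$, then
$\Phi_j(-M')=\nu\Phi_j(M)$, whence $\mathcal Z=\nu\mathcal Z$.

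Now let $\nu=-1$. By \eqref{eq: parity}, pairing $b$ with $-b$ allows us to replace
$\Li_r(e(x))$ in each term of $\mathcal C$ by
$$
 \tfrac12\big(\Li_r(e(x))+(-1)^r\Li_r(e(-x))\big).
$$
This is $-(2\pi i)^r\ol B_r(x)/(2\,r!)$ for $r\ge0$, and $0$ for $r<0$. Thus
$C(\Phi_j,m_j,n_j)=\pi iB(\Phi_j,m_j,n_j)$, and the formula follows from Theorem
\ref{thm: 1}. The last assertion follows from Lemma \ref{lemma: E}. \qed

\subsection{Proof of Theorem \ref{thm: 3}}
For the moment assume only that $\chi$ and $\psi$ are primitive and $(D',ND)=1$. Then
$\hat\chi(h)=\ol\chi(-h)\tau(\chi)$ and $\ol{\hat\psi(h')}=\psi(h')\tau(\ol\psi)$. The
argument of $\Omega$ in the definition of $\Phi$ has first column $((a+h'c)/D',c)$. It
is integral exactly when
$$
 (b,d)\equiv h(a,c)\pmod D,\qquad (a,b)\equiv-h'(c,d)\pmod{D'}.
$$
If $(a,c,D)>1$, the solutions $h$ form a union of classes modulo a proper divisor of
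$D$, and $\ol\chi$ sums to zero over each class. The same holds for $h'$. Therefore
\begin{equation}\label{eq: Phi}
 \Phi(M)=G\,\omega(a)\ol{\chi[M]}\psi\{M\}\ \text{ if }N|c,\qquad
 \Phi(M)=0\ \text{ otherwise}.
\end{equation}

Now impose the hypotheses of the theorem. Up to sign, the values of
$\Phi_2,\Phi_3,\Phi_4$ at $M=\SMat a{-b}0d$ are those of $\Phi$ at $\SMat ba{-d}0$,
$\SMat0d{-a}b$, $\SMat d0ba$. Using $\nu=-1$, we find
\begin{align*}
 \Phi_1(M)&=G\chi(-1)\,\omega\chi(a)\,\ol\psi(d)\,\ol\chi\psi(b),\\
 \Phi_2(M)&=-G\delta_{N,1}(-1)^m\,\ol\chi(a)\,\ol\psi(d)\,\chi\psi(b),\\
 \Phi_3(M)&=G\delta_{N,1}(-1)^m\,\chi(a)\,\psi(d)\,\ol{\chi\psi}(b),\\
 \Phi_4(M)&=-G\chi(-1)\,\ol\chi(a)\,\omega\psi(d)\,\chi\ol\psi(b)\quad\text{if }N|b,
\end{align*}
and $\Phi_4(M)=0$ if $N\nmid b$. By the distribution relation for $\ol B_r$, the terms
$B(\Phi_j,m_j,n_j)$ give the first two lines of the formula. By \eqref{eq: parity},
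the two signs of $b$ contribute equally to $\mathcal P$, and this gives the third line.

It remains to show that $\mathcal E=0$. If $D=1$, its first two terms are absent by
assumption. Let $D>1$. Right multiplication by $\SMat1x01$ or $\SMat10{Nx}1$ preserves
$\psi\{M\}$ and the classes of $a$ and $c$ modulo $N$. The first matrix replaces $h$ by
$h+x$. For the second, note that $\chi[M]=0$ if $(b,d,D)>1$, and that otherwise
$\ol{\chi[M]}=\chi(h_1)$, where $(a,c)\equiv h_1(b,d)\pmod D$. The second matrix
replaces $h_1$ by $h_1+Nx$. In both cases the average of $\Phi$ over $x$ vanishes, so
$\Phi_1^\flat=\Phi_2^\flat=0$. Left multiplication by the same matrices disposes of
the last two terms in the same way. \qed

\subsection{Proof of Theorem \ref{thm: 4}}\label{subsec: 4}
We treat the case $m\ge n$. For $m<n$ one interchanges the roles of $a$ and $d$. Fix a
large prime $p>\Delta$, and let $N\to\infty$ through the primes
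$N\equiv-\Delta\pmod p$. Implied constants are now independent of $N$.

For $M\in\M^*$ with $N|c$ we have $t\gg N$. So \eqref{eq: single} and
\eqref{eq: leading} give
$$
 Q(M)=\frac{\Delta^{w+1}}{w+1}\,\frac{a^{n-m}}{b^{\tm+1}c^{n+1}}\big(1+O(1/N)\big).
$$
Since $\tm,n\ge1$, the series $\mathcal Q$ converges absolutely. Suppose that it
vanishes for every $\omega$ modulo $N$ with $\omega(-1)=(-1)^k$. By \eqref{eq: Phi}
and the orthogonality of characters,
\begin{equation}\label{eq: vanish}
 \sum_{\substack{M\in\M,\ bc\ne0\\a\equiv p,\ c\equiv0\bmod N}}
 \ol{\chi[M]}\psi\{M\}Q(M)=0.
\end{equation}

Write $c=Nc_1$. If $a\ne p$, then $|a|\gg_pN$. Also $|d|\gg_pN$, because $pd-\Delta$ is
a nonzero multiple of $N$. Hence $|bc_1|\gg_pN$, and by the divisor bound these terms
contribute $O_p(N^{-n-3/2})$.

If $a=p$, then $d$ is integral exactly when $bc_1\equiv1\pmod p$, and
$\ol{\chi[M]}\psi\{M\}=\chi\psi(p)\ol\chi(b)\ol\psi(-c)$. Apart from a nonzero factor
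whose absolute value does not depend on $N$, these terms contribute
$$
 N^{-n-1}\bigg(\sum_{bc_1\equiv1\bmod p}
 \frac{\ol\chi(b)\ol\psi(c_1)}{b^{\tm+1}c_1^{n+1}}+O(1/N)\bigg).
$$
The two terms with $b=c_1=\pm1$ add up to $1+\nu=2$. All others have $|bc_1|\ge p-1$,
and they add up to $O(p^{-1/2})$. Thus \eqref{eq: vanish} fails once $p$ is large
enough and $N$ is large in terms of $p$. \qed

\end{document}
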